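\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Co}{\mathbb C}
\newcommand{\Ho}{\mathcal O}
\newcommand{\Ar}{\mathcal A}
\newcommand{\db}{\overline\partial}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Pro}[Th]{Proposition}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Rem}[Th]{Remark}
\title{Hartogs Type Theorems on Coverings\\ without Growth Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We prove the Hartogs--Bochner theorem for all continuous $CR$-functions on boundaries of domains with relatively compact projection in coverings of Stein manifolds. The extension satisfies local $L^p$--$L^q$ estimates, with constants independent of the domain, in the optimal range of exponents. Over a strongly pseudoconvex base, slow exponential growth is allowed and fast exponential growth is not. The estimates rest on a sharp Carleman inequality for multiply connected plane domains.
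\end{abstract}

\section{Introduction.}

By the Hartogs--Bochner theorem, a $CR$-function on the connected boundary of a relatively compact domain in a Stein manifold of dimension $n\geq2$ extends holomorphically to the domain, see [HL, Theorem 5.1]. Brudnyi [Br1] extended this to possibly unbounded domains with relatively compact projection in a covering of a Stein manifold. He assumed that the function is locally Lipschitz, and that both the function and its local Lipschitz constants are bounded by $\exp(c_1e^{c_2d_o})$, where $d_o$ is the distance to a fixed point and $c_2$ is small. He also asked what conditions on the function and on the boundary make $L^p$ data extend to an $L^p$ function [Br1, Section 3]. In [Br2] he treated $\ell^2$-Lipschitz data on coverings of strongly pseudoconvex manifolds, and so partly answered a question of Gromov, Henkin and Shubin [GHS, Section 4]. We remove the growth and Lipschitz hypotheses of [Br1] and answer both questions.

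Throughout, $M$ is a connected non-compact complex manifold of dimension $n\geq2$ with a fixed Riemannian metric, and $r:M'\to M$ is a connected unbranched covering. The lifted metric defines the path distance $d$, the volume $dV$ and the surface measure $\sigma$. We fix $o\in M'$ and put
$$
d_o(z):=d(o,z),\qquad X_R:=\{z\in M':d(z,X)<R\},\qquad \gamma:=\frac{2n}{2n-1}.
$$
We call an open set $D\subset M'$ {\em admissible} if
\begin{itemize}
\item[(1)] $r(D)\subset\subset M$;
\item[(2)] $bD$ is Lipschitz, that is, near each point of $bD$ the set $D$ is the region above the graph of a Lipschitz function (no uniformity is required);
\item[(3)] no component of $M'\setminus\overline D$ has relatively compact image in $M$.
\end{itemize}
Given (1) and (2), condition (3) holds whenever $bD$ is connected. Indeed, the boundaries of the components of $M'\setminus\overline D$ are disjoint, non-empty and open in $bD$, so there is only one component. A function $f\in C(bD)$ is $CR$ if $\int_{bD}f\,\db\alpha=0$ for all test forms $\alpha$ of type $(n,n-2)$. Equivalently, the current $f\,\db\chi_D$ is $\db$-closed.

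The manifold $M$ is {\em $(n-1)$-complete} if it has a smooth exhaustion function whose Levi form has at least two positive eigenvalues everywhere. Stein manifolds have this property.

\begin{Th}\label{main}
Let $M$ be $(n-1)$-complete and let $K\subset M$ be compact. There are constants $R=R(M,K)$ and $C=C(M,K,p)$ with the following property. For every covering $M'$ and every admissible $D$ with $r(D)\subset K$, each continuous $CR$-function $f$ on $bD$ has a unique extension $\hat f\in\Ho(D)\cap C(\overline D)$. For every Borel set $X\subset M'$,
\begin{equation}\label{sup}
\sup_{D\cap X}|\hat f|\leq\sup_{bD\cap X_R}|f|,
\end{equation}
\begin{equation}\label{lp}
\|\hat f\|_{L^q(D\cap X)}\leq C\,\|f\|_{L^p(bD\cap X_R)},\qquad 1\leq p\leq q\leq\gamma p<\infty .
\end{equation}
\end{Th}

\begin{Cor}\label{growth}
In the setting of Theorem \ref{main} the following hold.

{\rm (a)} If $|f|\leq\Psi(d_o)$ with $\Psi$ non-decreasing, then $|\hat f|\leq\Psi(d_o+R)$.

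{\rm (b)} If $\phi:M'\to\mathbb R$ is uniformly continuous and $1\leq p\leq q\leq\gamma p\leq\infty$, then
$$
\|e^\phi\hat f\|_{L^q(D)}\leq C\,\|e^\phi f\|_{L^p(bD)},
$$
where $C$ depends only on $M$, $K$, $p$ and the modulus of continuity of $\phi$.
\end{Cor}

\begin{Rem}
{\em (A) For $\Psi(t)=\exp(c_1e^{c_2t})$, part (a) gives the conclusion of [Br1, Theorem 1.1] for all $c_2>0$ and with no Lipschitz condition on $f$. Part (b) with $p=\infty$ does the same for [Br1, Corollary 1.3]. Part (b) with $q=p$ solves the Problem of [Br1, Section 3]: no additional condition on $f$ or on $bD$ is needed.

(B) None of the inequalities $1\leq p\leq q\leq\gamma p$ can be relaxed, see Section 3.1.

(C) The proof also gives $\|F\|_{L^{\gamma p}(D)}\leq C(n,p)\|F\|_{L^p(bD)}$, $p\geq1$, for all bounded Lipschitz domains $D\subset\Co^n$ and all $F\in\Ho(D)\cap C(\overline D)$. (Apply Proposition \ref{apriori} below after scaling $D$ into the unit ball.) For $p>1$, Qin [Q] proved this for convex domains, and for $C^2$ domains with a constant depending on the curvature of $bD$ and the diameter of $D$. The case $p=1$, and hence that of integer $p$, is a form of the endpoint Sobolev inequality for $\db$, see [V].}
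\end{Rem}

Now let $M$ be {\em strongly pseudoconvex} (1-convex). Thus $M$ is a proper modification of a Stein space at finitely many points, and the preimage $A$ of these points is the exceptional set. Here a growth condition is really needed.

\begin{Th}\label{spc}
Let $M$ be strongly pseudoconvex and let $K\subset M$ be compact. There is $c=c(M,K)>0$ such that the conclusions of Theorem \ref{main} and Corollary \ref{growth} hold for every continuous $CR$-function $f$ satisfying the following: $e^{-cd_o}f\in L^p(bD)$ for some $p\in[1,\infty]$, and $e^{-cd_o}f$ is bounded on $bD\cap r^{-1}(W)$ for some neighbourhood $W$ of $A$.
\end{Th}

In general the theorem is false for large $c$, see Section 3.2. The next statement, for $p=q=2$ and regular coverings, is the affirmative answer to the question of [GHS] as formulated in [Br2, Section 1.3].

\begin{Cor}\label{ghs}
Let $D$ be any connected covering of a relatively compact, smoothly bounded, strongly pseudoconvex domain $\widetilde D$ in a complex manifold of dimension $n\geq2$. Every continuous $CR$-function in $L^p(bD)$, $1\leq p\leq\infty$, extends to a function in $\Ho(D)\cap C(\overline D)$ that belongs to $L^q(D)$ for $p\leq q\leq\gamma p$.
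\end{Cor}

Since the constants may not depend on the shape of $bD$, we derive (\ref{lp}) by slicing from the following inequality.

\begin{Th}\label{carl}
Let $U\subset\Co$ be a bounded open set whose boundary consists of finitely many disjoint piecewise $C^1$ Jordan curves. Let $h$ be holomorphic near $\overline U$ and let $p>1$. Then
\begin{equation}\label{iso}
\int_U|h|^{2p}\,dV\leq\frac1{4\pi\min\{1,p-1\}}\left(\int_{bU}|h|^p\,ds\right)^2 .
\end{equation}
The constant is best possible for every $p>1$.
\end{Th}

For simply connected $U$, Carleman's inequality [C] gives the constant $1/4\pi$. For multiply connected $U$, the case $p=2$ of (\ref{iso}), and hence that of even $p$, is due to Saitoh [Sa]. We have not found the other cases in the literature.

Our existence argument is the bumping method of Andreotti and Grauert [AG], carried out on the base; compare [MP]. For Stein $M$ and smooth $bD$, the bare existence of $\hat f$ is closely related to Kerner's theorem on envelopes of holomorphy of coverings [K], through the criterion of Boggess, Dwilewicz and Porten [BDP]. Those results give no estimates.

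\section{Proofs.}

\noindent{\bf 2.1. Proof of Theorem \ref{carl}.} Put $m:=\min\{1,p-1\}$. We discard the components on which $h\equiv0$ and remove discs of radius $\epsilon\to0$ around the remaining zeros. Thus it suffices to prove (\ref{iso}) when $U$ is a bounded set of finite perimeter and $h$ has no zeros near $\overline U$.

Choose a smoothly bounded open set $W\supset\overline U$ such that $\overline W$ is compact and $h$ is holomorphic and zero-free near $\overline W$. Let $w$ be a positive smooth function on $\Co$, constant near infinity and equal to $|h|^p$ near $\overline W$. For a bounded set $E$ of finite perimeter, with reduced boundary $b^*E$, put
$$
L(E):=\int_{b^*E}w\,ds,\qquad \Ar(E):=\int_Ew^2\,dV .
$$
Suppose that (\ref{iso}) fails. Then $L(U)^2<\lambda\Ar(U)$ for some $0<\lambda<4\pi m$. By compactness and lower semicontinuity of the perimeter, the functional $J:=L-\sqrt{\lambda\Ar}$ attains its minimum over subsets of $W$ at some set $E$. Since $J(U)<0$, we have
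\begin{equation}\label{neg}
L(E)<\sqrt{\lambda\Ar(E)} .
\end{equation}

{\em Step 1: regularity of $E$.} Let $\nu$ be the outer normal of $W$. Take a smooth compactly supported vector field $Z$ with $|Z|\leq w$ and $Z=w\nu$ on $bW$. For any bounded $E'$ of finite perimeter, the divergence theorem gives
$$
L(W)=\int_W{\rm div}\,Z\,dV\leq L(E'\cup W)+C|E'\setminus W| .
$$
Since $L(E'\cap W)+L(E'\cup W)\leq L(E')+L(W)$, we get $L(E'\cap W)\leq L(E')+C|E'\setminus W|$. Together with $J(E)\leq J(E'\cap W)$ and $\Ar(E)>0$, this yields
$$
L(E)\leq L(E')+C|E\triangle E'| .
$$
Let $B$ be a disc of radius $s\leq1$. The choice $E'=E\setminus B$ shows that the Euclidean perimeter satisfies ${\rm Per}(E;B)\leq Cs$. The oscillation of $w$ on $B$ is $O(s)$, so
$$
{\rm Per}(E;B)\leq{\rm Per}(E';B)+Cs^2\qquad\text{whenever }E\triangle E'\subset\subset B .
$$
By Tamanini's theorem [T], a plane set satisfying these inequalities with error $Cs^{1+2\alpha}$, $0<\alpha<1/2$, agrees up to a null set with an open set having $C^{1,\alpha}$ boundary. So we may assume that $E$ is open and bounded by finitely many disjoint Jordan curves of class $C^{1,2/5}$.

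{\em Step 2: choice of a boundary curve.} Take a component of $E$, with outer boundary $\Gamma_0$ and inner boundaries $\Gamma_1,\dots,\Gamma_k$, all oriented so that $E$ lies on the left. Let $N_j\in\mathbb Z$ be the winding number of $h$ along $\Gamma_j$. Then $\sum N_j=0$ by the argument principle. The increment of $\arg(h^p\,dz)$ equals $2\pi(pN_0+1)$ along $\Gamma_0$ and $2\pi(pN_j-1)$ along $\Gamma_j$, $j\geq1$. Either $N_0\geq0$, or $N_j\geq1$ for some $j\geq1$. Hence along one of these curves, say $\Gamma$, the increment is
\begin{equation}\label{turn}
T\geq2\pi m .
\end{equation}

{\em Step 3: variation of $\Gamma$.} Let $\zeta(s)$ be the arc length parametrization of $\Gamma$, with period $\ell$, and let $H(s)$ be a continuous branch of $h(\zeta(s))^p$ on $\mathbb R$. Write $H\zeta'=we^{i\Theta}$. Then $\Theta\in C^{2/5}$ and $\Theta(s+\ell)=\Theta(s)+T$. The mollification $\tau$ of $\Theta$ at scale $\epsilon$ satisfies
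$$
\tau(s+\ell)=\tau(s)+T,\qquad|\tau-\Theta|\leq C\epsilon^{2/5},\qquad|\tau'|\leq C\epsilon^{-3/5}.
$$
Consider the vector field
$$
Y:=\frac{ie^{i\tau}}{H}=\frac{i\zeta'e^{i(\tau-\Theta)}}{w}.
$$
The first expression shows that $Y$ is $C^1$. The second shows that $Y$ is periodic and, for small $\epsilon$, points strictly into $E$. Replacing $\Gamma$ by the curve $\zeta_t:=\zeta+tY$, with $t>0$ small, we obtain sets $E_t\subset E$. The $t$-derivative of $h(\zeta_t)^p\zeta_t'$ at $t=0$ is $(HY)'=-\tau'e^{i\tau}$. Therefore, at $t=0$,
$$
\frac{d}{dt}L(E_t)=-\int_0^\ell\tau'\cos(\tau-\Theta)\,ds=-T+O(\epsilon^{1/5}),
$$
$$
\frac d{dt}\Ar(E_t)=-\int_0^\ell w\cos(\tau-\Theta)\,ds\geq-L(E).
$$
Now use $J(E_t)\geq J(E)$ and let $\epsilon\to0$. By (\ref{neg}),
$$
T\leq\frac{\sqrt\lambda\,L(E)}{2\sqrt{\Ar(E)}}<\frac\lambda2<2\pi m .
$$
This contradicts (\ref{turn}) and proves (\ref{iso}).

For $h=1$ on a disc, the ratio $L^2/\Ar$ equals $4\pi$. For $h=1/z$ on $\{1<|z|<s\}$, it tends to $4\pi(p-1)$ as $s\to\infty$. So the constant is sharp. \hfill$\Box$

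\medskip
\noindent{\bf 2.2. Local estimates.} In this subsection $1\leq p<\infty$. For a measurable function $u\geq0$ on $\Co$ put $\|u\|_*:=\sup_{t>0}t\,|\{u>t\}|^{1/2}$. Then $\int_Gu\,dV\leq2|G|^{1/2}\|u\|_*$ for every measurable $G$.

\begin{Lm}\label{rough}
Let $\Omega\subset\Co$ be a bounded open set with ${\cal H}^1(b\Omega)<\infty$, and let $h\in\Ho(\Omega)\cap C(\overline\Omega)$. Then
$$
\big\||h|^p\chi_\Omega\big\|_*\leq C_p\int_{b\Omega}|h|^p\,d{\cal H}^1 .
$$
\end{Lm}
{\bf Proof.} First let $U$ and $h$ be as in Theorem \ref{carl}. For $p>1$ the inequality for $U$ follows from (\ref{iso}). For $p=1$, integrate the Cauchy formula over $G:=\{z\in U:|h|>t\}$ and use $\int_G|z-\zeta|^{-1}dV(z)\leq2(\pi|G|)^{1/2}$. This gives $t|G|\leq\pi^{-1/2}|G|^{1/2}\int_{bU}|h|\,ds$, as required.

In general, split $b\Omega$ into finitely many small Borel pieces and use the definition of ${\cal H}^1$ and the uniform continuity of $h$. We obtain a finite cover of $b\Omega$ by open discs $\Delta_j$, centred on $b\Omega$ and of radii $s_j<\epsilon$, such that
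$$
\sum_js_j\max_{\overline\Delta_j\cap\overline\Omega}|h|^p<\int_{b\Omega}|h|^p\,d{\cal H}^1+\epsilon .
$$
After a slight increase of the radii, the circles are in general position. Apply the first case to $U:=\Omega\setminus\bigcup\overline\Delta_j\subset\subset\Omega$ and let $\epsilon\to0$. \hfill$\Box$

\medskip
The next lemma is a mixed norm inequality of Gagliardo--Fournier type, cf.\ [Fo].

\begin{Lm}\label{mixed}
Let $u\geq0$ be measurable on $\Co^n$. Let $a_j$ be the function on $\Co^{n-1}$ obtained by taking $\|u\|_*$ in the variable $z_j$. Then $\|u\|_{L^\gamma}\leq C_n\max_j\|a_j\|_{L^1}$.
\end{Lm}
{\bf Proof.} Assume that $\|a_j\|_{L^1}\leq1$ for all $j$, and put $\mu(\lambda):=\sum_j|\{a_j>\lambda\}|$. Then $\int_0^\infty\mu\,d\lambda\leq n$ and $\lambda\mu(\lambda)\leq n$. By the Loomis--Whitney inequality [LW] for a product of $n$ planes, the set of points of $\Co^n$ where all the $a_j$ exceed $\lambda$ has measure at most $\mu(\lambda)^{n/(n-1)}$. Hence
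$$
|\{u>t\}|\leq\mu(\lambda)^{n/(n-1)}+t^{-2}\sum_j\int_{\{a_j\leq\lambda\}}a_j^2 .
$$
Take $\lambda=t^{2-\gamma}$, so that $t^\gamma=\lambda^{n/(n-1)}$, and integrate against $d(t^\gamma)$. We get
$$
\int u^\gamma\,dV\leq\frac n{n-1}\int_0^\infty(\lambda\mu)^{1/(n-1)}\mu\,d\lambda+\frac\gamma{2-\gamma}\sum_j\int a_j\leq C_n .\qquad\Box
$$

Write $z=(z_1,z')$. For a polydisc $Q\subset\Co^{n-1}$ centred at $0$ put
\begin{equation}\label{box}
\begin{gathered}
P:=\{|z_1|<1\}\times Q,\qquad P^-:=\{|z_1|<1/2\}\times Q,\\
S:=\{1/2\leq|z_1|\leq1\}\times\overline Q .
\end{gathered}
\end{equation}

\begin{Lm}\label{local}
Let $D$ be an open subset with Lipschitz boundary of a neighbourhood of $\overline P$, and let $F\in\Ho(D)\cap C(\overline D)$. Put $u:=|F|^p\chi_D$, and let $\nu$ be the measure $|F|^p\sigma$ on $bD$. Let $V\subset P$ be a polydisc and $V^0$ the concentric polydisc with half the radii. Then
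\begin{equation}\label{loc1}
\int_{P^-}u\,dV\leq C\Big(\nu(P)+\int_Su\,dV\Big),
\end{equation}
\begin{equation}\label{loc2}
\|u\|_{L^\beta(V^0)}\leq C\Big(\nu(V)+\int_Vu\,dV\Big),\qquad1\leq\beta\leq\gamma,
\end{equation}
with $C$ independent of $D$ and $F$.
\end{Lm}
{\bf Proof.} Let $B(z'):=\{z_1:|z_1|<1,\ (z_1,z')\in bD\}$. By the coarea formula [Fe, 3.2.22], $B(z')$ has finite length for almost all $z'\in Q$, and
$$
\int_Q\int_{B(z')}|F|^p\,d{\cal H}^1\,dV(z')\leq\nu(P).
$$
For $1/2<s<1$, apply Lemma \ref{rough} to $\{z_1:|z_1|<s,\ (z_1,z')\in D\}$. This gives
$$
\|(u\chi_{P^-})(\cdot,z')\|_*\leq C_p\Big(\int_{B(z')}|F|^p\,d{\cal H}^1+\int_{|z_1|=s}u\,|dz_1|\Big).
$$
Averaging in $s$ and integrating in $z'$, we obtain
$$
\int_Q\|(u\chi_{P^-})(\cdot,z')\|_*\,dV(z')\leq C\Big(\nu(P)+\int_Su\,dV\Big),
$$
which implies (\ref{loc1}). The same argument applies to $V$ in each of the $n$ coordinate directions. It verifies the hypothesis of Lemma \ref{mixed} for $u\chi_{V^0}$ and gives (\ref{loc2}) for $\beta=\gamma$. H\"older's inequality gives the other values of $\beta$. \hfill$\Box$

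\medskip
\noindent{\bf 2.3. Global estimates.} To treat Theorems \ref{main} and \ref{spc} together, we fix a continuous exhaustion $\rho:M\to[-\infty,\infty)$ with the following properties:
\begin{itemize}
\item $A:=\{\rho=-\infty\}$ is a nowhere dense analytic set;
\item on $M\setminus A$, the function $\rho$ is smooth and its Levi form has at least two positive eigenvalues.
\end{itemize}
In Theorem \ref{main}, $A$ is empty. A strongly pseudoconvex $M$ has a strictly plurisubharmonic exhaustion that equals $-\infty$ exactly on the exceptional set and is smooth elsewhere [CM]; in Theorem \ref{spc} we use this function. Put $\rho':=\rho\circ r$ and $A':=r^{-1}(A)$.

The following lemma is classical, cf.\ [AG]. We include a proof that covers critical points of $\rho$.

\begin{Lm}\label{levi}
Let $W$ be an open neighbourhood of $x\in M$, and let $t:=\rho(x)$.

{\rm (a)} There is a chart in $W$ centred at $x$, whose range contains the closed unit polydisc, such that $\rho(z_1,0)>t$ for $0<|z_1|\leq1$.

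{\rm (b)} If $x\notin A$, there is a neighbourhood $V\subset W$ of $x$ such that every $g\in\Ho(W\cap\{\rho>t\})$ agrees on $V\cap\{\rho>t\}$ with a function in $\Ho(V)$.
\end{Lm}
{\bf Proof.} For $x\in A$, part (a) follows by choosing, in a chart, a line that meets $A$ at $x$ in an isolated point. Let $x\notin A$. Choose coordinates $(z_1,z_2,z'')$ centred at $x$ in which $\rho$ is strictly plurisubharmonic in $(z_1,z_2)$. By Taylor's formula, near $0$,
$$
\rho(z_1,z_2,0)\geq t+{\rm Re}\,\Lambda(z_1,z_2)+c(|z_1|^2+|z_2|^2),\qquad c>0,
$$
where $\Lambda$ is a holomorphic polynomial of degree at most two with $\Lambda(0)=0$. If $d\Lambda(0)=0$, we perturb $\Lambda$ to a non-degenerate quadratic form and decrease $c$. After a holomorphic change of $(z_1,z_2)$ we may thus assume that $\Lambda=z_1$ or $\Lambda=z_1^2+z_2^2$. The set $\{\Lambda=0,\ z''=0\}$ contains a line through $0$, and this gives (a).

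For (b), let $\Pi(z):=(\Lambda,z_2,z'')$ and
$$
T:=\{|\xi_1|<c\delta^2/2,\ |\xi_2|<2\delta,\ |\xi''|<\eta\},
$$
$$
H:=\{\xi\in T:|\xi_2|>\delta\ \text{ or }\ {\rm Re}\,\xi_1>c\delta^2/4\}.
$$
For small $\delta$ and then small $\eta$, we have $V:=\Pi^{-1}(T)\subset\subset W$ and $\rho>t$ on $\Pi^{-1}(H)$. Holomorphic functions on the Hartogs figure $H$ extend to $T$. On $\Pi^{-1}(H)$ we can write $g=g_0\circ\Pi+z_1\,(g_1\circ\Pi)$ with $g_0,g_1\in\Ho(H)$: in the first case $g_1=0$, and in the second we split $g$ into its even and odd parts in $z_1$. Hence $g|_{\Pi^{-1}(H)}$ extends to $V$.

It remains to see that every component of $V\cap\{\rho>t\}$ meets $\Pi^{-1}(H)$. Let $y\in V$ with $\rho(y)>t$. The function $z_2$ maps the curve $\Gamma:=\{z\in V:\Lambda(z)=\Lambda(y),\ z''=y''\}$ properly onto $\{|z_2|<2\delta\}$, and $\rho$ has no local maximum on $\Gamma$. So the component of $\Gamma\cap\{\rho>t\}$ through $y$ is not relatively compact in $\Gamma$, and it contains points with $|z_2|>\delta$. \hfill$\Box$

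\begin{Pro}\label{apriori}
Let $K\subset M$ be compact, $t\in[-\infty,\infty)$ and $K_t:=K\cap\{\rho\geq t\}$. There are $R=R(M,K,t)$ and $C=C(M,K,t,p)$ such that the following holds. Let $D\subset r^{-1}(K)$ be open, $F\in\Ho(D)\cap C(\overline D)$, and let $X\subset r^{-1}(K_t)$ be a Borel set. Then (\ref{sup}) holds with $F$ in place of $\hat f$ and $f$. If $bD$ is Lipschitz, so does (\ref{lp}). For $t>-\infty$ it suffices that $F$ be holomorphic on $D\setminus A'$ and continuous on $\overline D\setminus A'$, and then $A'$ is omitted from $bD$ in the estimates.
\end{Pro}
{\bf Proof.} For $x\in K_t$ take the chart of Lemma \ref{levi}(a), disjoint from $A$ if $t>-\infty$. In (\ref{box}) choose $Q$ so small that $\min_S\rho>\rho(x)$. Then choose a polydisc $V\subset P^-$ centred at $x$ with $\sup_V\rho<\min_S\rho$. Finitely many of the smaller polydiscs, $V_1^0,\dots,V_N^0$, cover $K_t$. Put $t_i:=\sup_{V_i}\rho$. Since $\rho>t_i\geq t$ on $S_i$,
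\begin{equation}\label{order}
S_i\cap K\subset\bigcup_{j:\,t_j>t_i}V_j .
\end{equation}
Choose $b$, independent of the covering, larger than the diameter of every sheet over every $\overline P_i$. Put $R:=(N+1)b$.

Let $z\in D\cap r^{-1}(V_i)$. In the sheet over $\overline P_i$ that contains $z$, apply the maximum principle to the intersection of $D$ with the $z_1$-disc through $z$. We find a point $z^1$ with $d(z,z^1)<b$ and $|F(z^1)|\geq|F(z)|$, which lies in $bD$ or in $D\cap r^{-1}(S_i)$. In the second case, by (\ref{order}), we can repeat the step with an index $j$ such that $t_j>t_i$. After at most $N$ steps we reach $bD$. This proves (\ref{sup}).

Define $u$ and $\nu$ as in Lemma \ref{local}. For a Borel set $Y\subset M'$ put $I_i(Y):=\int_{Y\cap r^{-1}(V_i)}u\,dV$. Sum (\ref{loc1}) over those sheets over $\overline P_i$ that meet $Y$. They are disjoint and lie in $Y_b$, and $u=0$ outside $r^{-1}(K)$. So (\ref{order}) gives
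$$
I_i(Y)\leq C\nu(Y_b)+C\sum_{j:\,t_j>t_i}I_j(Y_b).
$$
By induction in decreasing order of $t_i$, we get $I_i(Y)\leq C\nu(Y_{Nb})$ for all $i$ and $Y$. Finally, sum (\ref{loc2}) with $\beta=q/p$ over all $i$ and all sheets over $V_i$ that meet $X$:
$$
\|F\|^p_{L^q(D\cap X)}=\|u\|_{L^\beta(X)}\leq C\nu(X_b)+C\sum_iI_i(X_b)\leq C\nu(X_R).\qquad\Box
$$

\noindent{\bf 2.4. Proof of Theorem \ref{main}.} We keep the setting of Section 2.3. Put $\Omega_t:=\{\rho'>t\}$, and fix a real number $t_0\geq\max_K\rho$.

\begin{Pro}\label{solve}
Let $\omega$ be a $\db$-closed $(0,1)$-current on $M'$ supported in $r^{-1}(K)$. There is a distribution $v$ on $M'\setminus A'$ with $\db v=\omega$ and $v=0$ on $\Omega_{t_0}$.
\end{Pro}
{\bf Proof.} Call a real number $t\leq t_0$ {\em good} if there is a solution $v_t$ on $\Omega_t$ that vanishes on $\Omega_{t_0}$. The number $t_0$ is good. Since $\rho$ is an exhaustion without local maxima, each component of $\{\rho>t\}$ meets $\{\rho>t_0\}$. Hence each component of $\Omega_t$ meets $\Omega_{t_0}$, and $v_t$ is unique by the identity theorem. The solutions $v_t$ therefore glue together, and it suffices to show that the infimum $t$ of the good numbers is $-\infty$. Suppose that it is finite; then it is good.

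Let $\rho(x)=t$. Take a coordinate ball $W$ around $x$ and the neighbourhood $V$ given by Lemma \ref{levi}(b). On each sheet over $W$, the Dolbeault lemma for currents gives a solution $v'$ of $\db v'=\omega$. Apply Lemma \ref{levi}(b) to the holomorphic function $v_t-v'$, and add $v'$ back. Since $V$ is the same for all sheets, we obtain a solution $v^x$ on $r^{-1}(V)$ that agrees with $v_t$ on $r^{-1}(V)\cap\Omega_t$.

Choose $\epsilon_x>0$ so that the metric ball $B(x,3\epsilon_x)$ lies in $V$, and put $B_x:=B(x,\epsilon_x)$. If $B_x$ meets $B_y$ and $\epsilon_y\leq\epsilon_x$, then $v^x-v^y$ is holomorphic on all of $r^{-1}(B_y)$. By Lemma \ref{levi}(a), each component of this set meets $\Omega_t$, where $v^x-v^y=0$. So $v^x=v^y$ on $r^{-1}(B_y)$. We thus have a solution over the open set $\{\rho>t\}\cup\bigcup_xB_x$. The complement of this set is a compact subset of $\{\rho<t\}$. Hence some number smaller than $t$ is good, a contradiction. \hfill$\Box$

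\medskip
The next lemma is a version of the usual jump formula.

\begin{Lm}\label{jump}
Let $bD$ be Lipschitz and $f\in C(bD)$. Let $v$ be a distribution on an open set $G\subset M'$ with $\db v=f\,\db\chi_D$. Then $v\in L^2_{\rm loc}(G)$. If $v=0$ on $G\setminus\overline D$, then the holomorphic function $v|_{D\cap G}$ tends to $f(\zeta_0)$ at every $\zeta_0\in bD\cap G$.
\end{Lm}
{\bf Proof.} We work in a chart around $\zeta_0$. Let $k_j$ be four times the $z_j$-derivative of the fundamental solution of the Laplacian; it is homogeneous of degree $1-2n$. Every compactly supported distribution $g$ equals $\sum_jk_j*\partial g/\partial\overline z_j$. Take $g:=\theta\,(v-f(\zeta_0)\chi_D)$, where $\theta$ is a cut-off function with small support, equal to $1$ near $\zeta_0$. Near $\zeta_0$ we obtain
\begin{equation}\label{repr}
g=g_0+\sum_jk_j*\mu_j,\qquad\mu_j:=\theta\,(f-f(\zeta_0))\,\frac{\partial\chi_D}{\partial\overline z_j},
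\end{equation}
with $g_0$ smooth. The measures $\mu_j$ satisfy $|\mu_j|\leq C|f-f(\zeta_0)|\sigma$ and live on a Lipschitz graph. Hence $|g(z)|\leq C(1+|\log{\rm dist}(z,bD)|)$, which proves the first claim.

Let $e$ be the vertical direction of the graph, pointing into $D$. For $z\in D$ near $\zeta_0$ write $z=\zeta+se$ with $\zeta\in bD$ and $s>0$, and put $z^*:=\zeta-se\notin\overline D$. For $\xi$ on the graph, both $|z-\xi|$ and $|z^*-\xi|$ are comparable to $s+|\zeta-\xi|$. Therefore
$$
|k_j(z-\xi)-k_j(z^*-\xi)|\leq Cs\,(s+|\zeta-\xi|)^{-2n}.
$$
The $\sigma$-integral of the right-hand side is bounded. Its part outside any fixed neighbourhood of $\zeta_0$ tends to $0$ as $z\to\zeta_0$. By (\ref{repr}) and the continuity of $f$, it follows that $v(z)-f(\zeta_0)=g(z)-g(z^*)\to0$. \hfill$\Box$

\medskip
Now let $D$ be admissible with $r(D)\subset K$, and let $f$ be a continuous $CR$-function on $bD$. Apply Proposition \ref{solve} to $\omega:=f\,\db\chi_D$. The solution $v$ is holomorphic off $bD\cup A'$. By condition (3), each component of $M'\setminus\overline D$ meets $\Omega_{t_0}$, and it stays connected when $A'$ is removed. So $v=0$ on $M'\setminus(\overline D\cup A')$. By Lemma \ref{jump}, the function $v|_{D\setminus A'}$ extends to
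\begin{equation}\label{off}
F\in\Ho(D\setminus A')\cap C(\overline D\setminus A'),\qquad F=f\ \text{ on }bD\setminus A' .
\end{equation}
In Theorem \ref{main} the set $A$ is empty, and we put $\hat f:=F$. Proposition \ref{apriori} with $t=-\infty$ gives (\ref{sup}) and (\ref{lp}). Applied to the difference of two extensions, it gives uniqueness. \hfill$\Box$

\medskip
\noindent{\bf 2.5. Proof of Corollary \ref{growth}.} Part (a) is (\ref{sup}) with $X$ a point. Since $d$ is a path metric, there is $a$ such that $|\phi(z)-\phi(z')|\leq a$ whenever $d(z,z')<R$. With (\ref{sup}) this gives (b) for $p=\infty$. For $p<\infty$ apply (\ref{lp}) to the sets $X^k:=\{k\leq\phi<k+1\}$, $k\in\mathbb Z$. We get
$$
\|e^\phi\hat f\|_{L^q(D\cap X^k)}\leq Ce^{a+1}\|e^\phi f\|_{L^p(bD\cap(X^k)_R)} .
$$
Each point lies in at most $2a+2$ of the sets $(X^k)_R$. It remains to sum the $p$-th powers and to use $\ell^p\subset\ell^q$. \hfill$\Box$

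\medskip
\noindent{\bf 2.6. Proof of Theorem \ref{spc}.} We may assume that $\emptyset\neq A\subset K$. It suffices to construct $\hat f$, because the estimates and uniqueness then follow from Proposition \ref{apriori} with $t=-\infty$. For the construction we may assume that the metric is complete, since enlarging it away from $K$ only increases $d_o$. Then $d_o$ is a proper function on $M'$.

{\em Step 1: the choice of $c$.} Cover $K$ by finitely many relatively compact coordinate balls $B_i$, and take $\theta_i\in C_0^\infty(B_i)$ with $\sum\theta_i=1$ near $K$. On each sheet over $B_i$, let $d_i$ be the constant equal to the value of $d_o$ at the centre of the sheet. Put $\delta:=\sum_i(\theta_i\circ r)\,d_i$. The differences $d_i-d_o$ are uniformly bounded. Hence, over a neighbourhood of $K$, the function $\delta-d_o$ and the Levi form of $\delta$ are bounded by a constant depending only on $M$ and $K$. So there is $a=a(M,K)>0$ such that $a\rho'-\delta$ is strictly plurisubharmonic there.

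If $\rho\not\equiv-\infty$ is plurisubharmonic, then $e^{-\epsilon\rho}$ is integrable near a given compact set for all small $\epsilon>0$ [Sk]. We choose $c>0$ so that $e^{-4ca\rho}$ is integrable near $A$.

{\em Step 2: a smaller domain.} Let $v$ and $F$ be as in (\ref{off}). Choose $t$ with $\{\rho\leq t+1\}\subset W$, and put $D_1:=D\cap\{\rho'<t\}$. We claim that
\begin{equation}\label{bd}
|F|\leq Ce^{cd_o}\quad\text{on }bD_1\setminus A' .
\end{equation}
At points of $bD$ this is the hypothesis. A point $z\in D$ with $\rho'(z)=t$ is the centre of a coordinate ball $B$ of fixed size contained in $\{|\rho'-t|<1\}$. Let $\kappa$ be the supremum of $|f|$ on $bD\cap B$, or $0$ if this set is empty. Then $\kappa\leq Ce^{cd_o(z)}$, and $\max\{|F|-\kappa,0\}\chi_D$ is continuous and plurisubharmonic in $B$. The mean value inequality and Proposition \ref{apriori}, at level $t-1$, give
$$
|F(z)|\leq\kappa+C\|F\|_{L^p(D\cap B)}\leq\kappa+C\|f\|_{L^p(bD\cap B_R)}\leq Ce^{cd_o(z)} .
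$$

{\em Step 3: growth near $A'$.} The function
$$
\Phi:=\log|F|+2c\,(a\rho'-\delta)
$$
is upper semicontinuous on $\overline D_1\setminus A'$ and strictly plurisubharmonic on $D_1\setminus A'$. By (\ref{bd}), there is a constant $C_1$ with $\Phi\leq C_1$ on $bD_1\setminus A'$.

Let $z\in D_1\setminus A'$ with $F(z)\neq0$. Pulling back a function from the Stein space, we find $g\in\Ho(M)$ with $g|_A=0$ and $g(r(z))=1$. The analytic set $Y:=\{g\circ r=1\}$ has pure dimension $n-1\geq1$. The set $Y\cap\overline D_1$ lies over a compact subset of $M\setminus A$. So (\ref{bd}) and Proposition \ref{apriori}, applied to $D_1$ at a finite level, give $|F|\leq C_Ye^{cd_o}$ on $Y\cap\overline D_1$. Thus $\Phi\leq C_Y'-cd_o$ on this set, and $\Phi$ attains its maximum on it. A strictly plurisubharmonic function has no finite local maximum on $Y$. So the maximum is attained on $bD_1$, and $\Phi(z)\leq C_1$. Since $C_1$ does not depend on $z$,
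$$
|F|^2\leq Ce^{4cd_o}e^{-4ca\rho'}\quad\text{on }D_1\setminus A' .
$$

{\em Step 4: removal of $A'$.} By Lemma \ref{jump}, $v=F\chi_D$ almost everywhere. By Steps 1 and 3, this function is square integrable near each point of $A'$. Near such a point let $v'$ solve $\db v'=f\,\db\chi_D$. Then $v'\in L^2_{\rm loc}$ by Lemma \ref{jump}. The difference $v-v'$ is square integrable and holomorphic off the analytic set $A'$, so it extends holomorphically across $A'$. Hence $v$ extends to a solution on $M'$, which vanishes outside $\overline D$. Lemma \ref{jump} now gives $\hat f$. \hfill$\Box$

\medskip
\noindent{\bf 2.7. Proof of Corollary \ref{ghs}.} Let $M$ be $\widetilde D$ together with a thin outer collar, chosen so that $bM$ is strongly pseudoconvex. By Grauert's solution of the Levi problem, $M$ is 1-convex, and its exceptional set lies in $\widetilde D$. The covering extends over the collar, and $D=r^{-1}(\widetilde D)$ is admissible. Apply Theorem \ref{spc} with $W=\widetilde D$; the boundedness hypothesis is then vacuous. \hfill$\Box$

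\section{Concluding Remarks.}

\noindent{\bf 3.1. The range of exponents.} Let $0<p,q<\infty$. Suppose that, for all Stein $M$ and compact $K$, the estimate $\|\hat f\|_{L^q(D)}\leq C\|f\|_{L^p(bD)}$ holds with $C$ independent of $D$. We show that $1\leq p\leq q\leq\gamma p$.

Taking $f=1$ on small balls, we get $q\leq\gamma p$. Next, consider the covering $(z_1,z')\mapsto(e^{z_1},z')$ of $\Co^*\times\Co^{n-1}$. Taking $f=1$ on the boundary of $\{|{\rm Re}\,z_1|<1,\ |{\rm Im}\,z_1|<T,\ |z'|<1\}$ and letting $T\to\infty$, we get $q\geq p$.

Finally, suppose that $p<1$, and put $h_N(z):=((2z)^N-1)^{-1}$. Let $U_N$ be the unit disc with small closed discs around the poles of $h_N$ removed. We have $|h_N|\leq2^{1-N}$ on the unit circle, and a circle of radius $\epsilon$ around a pole contributes $O_N(\epsilon^{1-p})$ to the boundary integral. So the discs can be chosen with
$$
L_N:=\int_{bU_N}|h_N|^p\,ds\to0 .
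$$
The integrals $\Ar_N:=\int_{U_N}|h_N|^p\,dV$ are bounded, because $|se^{i\theta}-1|\geq|\sin\theta|$. The product $D:=U_N^n\subset\Co^n$ has connected Lipschitz boundary, and $F:=h_N(z_1)\cdots h_N(z_n)$ satisfies
$$
\int_{bD}|F|^p\,d\sigma=nL_N\Ar_N^{n-1}\to0,\qquad|F|\geq2^{-n}\ \text{ on }\{\max_j|z_j|<1/4\}.
$$
So the estimate fails for every $q$.

The functions $h_N$ also show that Theorem \ref{carl} holds with no constant when $p<1$. For $p=1$ the same follows from $h=1/z$ on large annuli.

\medskip
\noindent{\bf 3.2. The growth condition in Theorem \ref{spc}.} Let $\Sigma$ be a compact Riemann surface of genus at least two, and let $M$ be the total space of the anticanonical bundle of $\Sigma^{n-1}$. Its universal covering is $M'=\Delta^{n-1}\times\Co$, where $\Delta$ is the unit disc. The function
$$
\varrho(z,w):=|w|^2\prod_j(1-|z_j|^2)^{-2}
$$
descends to an exhaustion of $M$ that is strictly plurisubharmonic off the zero section. So $M$ is strongly pseudoconvex. Choose a metric on $M$ for which the projection to $\Sigma^{n-1}$ is Lipschitz.

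The domain $D:=\{\varrho<1\}$ has connected real analytic boundary. The $CR$-function $f:=1/w$ on $bD$ satisfies
$$
|f|=\prod_j(1-|z_j|^2)^{-1}\leq Ce^{c'd_o}
$$
for some $c'$. It has no extension, since it has none to the disc $D\cap\{z=0\}$. Thus $c$ cannot be taken arbitrary in Theorem \ref{spc}. This also answers in the negative the question in [Br2, Remark 1.4(B)], whether extension holds over a strongly pseudoconvex base with no growth condition.

\medskip
\noindent{\bf 3.3. Boundaries with cusps.} If ``piecewise smooth'' in [Br1] is read as allowing cusps, then $bD$ need not be Lipschitz. For the locally Lipschitz $CR$-functions considered there, the growth conditions can still be dropped. Extend $f$ to a locally Lipschitz function $\widetilde f$ on $M'$ and, as in [Br1, Lemma 2.2], consider the closed form $\omega:=\chi_D\,\db\widetilde f$. It is locally bounded, so the solution $v$ of Proposition \ref{solve} is continuous. It vanishes outside $D$, and $\hat f:=\widetilde f-v$ is the extension. The estimate (\ref{sup}) holds as well, since its proof uses no regularity of $bD$.

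\medskip
\noindent{\bf 3.4.} One point remains open. The pointwise hypothesis in Theorem \ref{spc} is vacuous when $\overline{r(bD)}$ misses $A$, and the estimates do not depend on it. In general, however, our construction of $\hat f$ uses it.

\medskip
\noindent{\bf Problem.} {\em Does Theorem \ref{spc} remain true for $1\leq p<\infty$ without the boundedness assumption near the exceptional set?}

\end{document}
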